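\documentclass[reprint,aps,pre,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Critical percolation in higher order networks:\\ universality classes and finite size scaling of chygraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many percolation problems in higher order networks map to chygraphs, where the sign of one eigenvalue $\Lambda$ decides whether there is a giant component. That criterion is silent at the transition itself. Here I solve the critical regime for random chygraphs with any finite number of layers, correlated degrees of finite variance and fine-grained structure, without assuming irreducibility. I prove that a critical chygraph splits into disconnected sectors of three kinds. In a branching sector the largest components converge to Brownian or Aldous--Limic excursion lengths, with all constants given by three sums over the eigenvector of $\Lambda$. In a hierarchical or a cyclic sector the components at $\Lambda=0$ are macroscopic and their sizes remain random, with Poisson--Dirichlet laws. For a system of size $n$ with finite third moments, the three critical windows have widths $n^{-1/3}$, $n^{-1/2}$ and $n^{-1}$, and I obtain the limit law across each. The constants are given in closed form for multiplex hypergraphs with any number of layers, networks with motifs and interacting hypergraphs.
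\end{abstract}

\maketitle

\section{Introduction}

Higher order networks come in many varieties, and most of them have received their own percolation calculation. Vazquez showed that the calculation needs to be done only once \cite{vazquez23,source}. The network is mapped to a complex hypergraph (chygraph), its moments are arranged in a tensor, and an eigenvalue $\Lambda$ of that tensor separates the phases with and without a giant component. He has since added the size of the giant component, its critical amplitude and correlations between layers \cite{vazquez26}. Rigorous results on the giant component of multipartite graphs with given degrees are due to Gamarnik and Misra \cite{gamarnik15} and, without irreducibility, to Maitra \cite{maitra26}. These works take the infinite size limit at fixed $\Lambda$. They do not give the component sizes at $\Lambda=0$, or the width of the transition in a finite system. The amplitude formula also breaks down when its denominator diverges or vanishes, as pointed out in Ref.~\cite{vazquez26}.

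For graphs the critical regime is well understood, starting with Aldous \cite{aldous97} and Aldous and Limic \cite{aldous98}. There are results for the configuration model \cite{riordan12,dhara17,dhara20} and, when edges are independent, for uniform hypergraphs \cite{bollobas12} and multi-type graphs \cite{bhamidi14,hu26}. The closest work is that of Clancy \cite{clancy24}, who solved the critical bipartite configuration model with light or heavy tails. That is the chygraph with two layers and one kind of inclusion, where an exploration alternates between the two sides. With more layers there is no such alternation, and the tensor can be reducible. I know of no previous result on the critical window in that generality.

Here I classify the critical chygraphs and obtain the limit law of their largest components. Section~\ref{sec_chygraphs} defines the ensemble. Section~\ref{sec_sectors} proves the classification and Sec.~\ref{sec_scaling} states the limit laws, which are summarized in Table~\ref{tab}. Sections~\ref{sec_graphs}--\ref{sec_interacting} apply them to the constructions of Ref.~\cite{source}, and Sec.~\ref{sec_conclusions} concludes. The proofs of the limit laws are in the appendices.

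\begin{table*}
\caption{\label{tab}Critical behavior of chygraphs. PD stands for Poisson--Dirichlet.}
\begin{ruledtabular}
\begin{tabular}{llll}
sector & largest component & window in $\Lambda$ & law at $\Lambda=0$\\
\colrule
branching, finite third moments & $n^{2/3}$ & $n^{-1/3}$ & Brownian excursions\\
branching, tail exponent $3<\gamma<4$ & $n^{(\gamma-2)/(\gamma-1)}$ & $n^{-(\gamma-3)/(\gamma-1)}$ & Aldous--Limic excursions\\
hierarchical & $n$ & $n^{-1/2}$ & PD(1/2)\\
cyclic & $n$ & $n^{-1}$ & PD(1) or PD(1/2)
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Chygraphs}
\label{sec_chygraphs}

In a chygraph every element, called a complex, is a hypergraph whose vertices are themselves complexes \cite{vazquez23}. The complexes are sorted into $L$ layers. Cut each inclusion into two {\em stubs}, one on the included complex and one on the complex that includes it. The {\em type} $a$ of a stub records the layer it sits on, the layer it points to, and whether it points up or down. A stub of type $a$ is joined to one of the reverse type $a^*\ne a$.

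The internal hypergraph of a complex, together with any damage, divides its stubs into groups that are connected inside the complex. I call these groups {\em units}. An intact node or hyperedge is one unit. A triangle with missing links gives one unit per connected piece. A removed complex gives one unit per stub. Any other rule that partitions the stubs is allowed.

\begin{definition}
Take $n$ units. Unit $v$ has $d_{va}$ stubs of type $a$, $d_v=\sum_ad_{va}$ stubs in total, and a weight $w_v\ge0$. Assume that $N_a=\sum_vd_{va}$ equals $N_{a^*}$. The random chygraph is obtained by matching the stubs of types $a$ and $a^*$ uniformly at random, independently for each pair $\{a,a^*\}$.
\end{definition}

Repeated inclusions and cycles of inclusions are permitted. The size of a component is its total weight, and $S_1\ge S_2\ge\cdots$ are the ordered sizes. For example, weight one on the surviving nodes and zero elsewhere counts nodes. Types that never occur are dropped. As $n\to\infty$ I assume the following.

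(H1) The empirical distribution of $((d_{va})_a,w_v)$ converges together with its second moments, and $N_a/n$ has a positive limit for each $a$.

(H2) Each pair or triple of types, with repetitions allowed, is either never found on a common unit or is found on a positive fraction of the units in the limit.

The second condition says that the construction has a fixed architecture. It does not restrict the number of units with a single stub.

\section{Order parameter and critical sectors}
\label{sec_sectors}

Leaving through a stub of type $a$ we arrive at a stub of type $a^*$. The mean number of other stubs of type $b$ that we find there is
\begin{equation}
M_{ab}=\frac1{N_a}\sum_vd_{va^*}(d_{vb}-\delta_{a^*b}).
\label{M}
\end{equation}
The order parameter is $\Lambda=\rho-1$, where $\rho$ is the spectral radius of $M$. When the degrees of different types are independent, $I-M$ is the matrix ${\rm vec}^2A$ of Ref.~\cite{source} restricted to the types that occur. With correlations $M$ is the Jacobian of Ref.~\cite{vazquez26}. By (H1), $M$ converges to a matrix $M^\infty$. From now on the chygraph is critical, meaning that $\Lambda\to0$.

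Equation~(\ref{M}) has the reversal symmetry
\begin{equation}
N_aM_{ab}=N_bM_{b^*a^*}.
\label{reversal}
\end{equation}
Write $a\to b$ if $M_{ab}>0$, which by (H2) is equivalent to $M^\infty_{ab}>0$ for large $n$. Write $a\leadsto b$ if $a=b$ or a chain of arrows leads from $a$ to $b$. A {\em class} is a maximal set of mutually reachable types. By Eq.~(\ref{reversal}), the reverse $\cC^*$ of a class $\cC$ is a class with the same spectral radius. The same pairing is familiar from the implication graphs of 2-SAT \cite{aspvall79}.

If $M^\infty_{\cC\cC}$ has spectral radius one, I call $\cS=\cC\cup\cC^*$ a {\em sector}. Types in a sector are {\em core} types, and a unit with a core stub is a core unit. The remaining types form the {\em periphery} $\cP$.

\begin{theorem}
\label{th_class}
Assume (H1), (H2) and $\Lambda\to0$. Every sector is of exactly one of the following kinds.

Branching: $\cC=\cC^*$ and some units have three or more $\cC$-stubs.

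Hierarchical: $\cC\ne\cC^*$ and, after exchanging their names if necessary, no unit has two $\cC$-stubs while some have two or more $\cC^*$-stubs.

Cyclic: either $\cC=\cC^*$ and no unit has three $\cC$-stubs (unoriented), or $\cC\ne\cC^*$ and no unit has two $\cC$-stubs or two $\cC^*$-stubs (oriented).

In the last two kinds $M^\infty_{\cC\cC}$ is a stochastic matrix. No component contains stubs of two sectors, and no path of peripheral edges joins two core units.
\end{theorem}

{\em Proof.} Two $\cC$-stubs on one unit give $\cC^*\leadsto\cC$, and two $\cC^*$-stubs give $\cC\leadsto\cC^*$. If both occur then $\cC=\cC^*$. The list is therefore exhaustive. Outside the branching case, arriving along $\cC$ we find at most one further $\cC$-stub, so $M^\infty_{\cC\cC}$ is substochastic. Being irreducible with spectral radius one, it is stochastic. Hence all but $o(n)$ of the $\cC^*$-stubs share their unit with a $\cC$-stub.

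Next, suppose that a unit has a stub in $\cS$ and a stub of type $c\notin\cS$. I claim that $a\leadsto c$, and so $c^*\leadsto a$, for every $a\in\cS$. This is immediate if $\cC=\cC^*$. Otherwise, (H2) and the previous paragraph show that $c$ shares some unit with a $\cC$-stub, so $\cC^*\leadsto c$. In the hierarchical case $\cC\leadsto\cC^*$ completes the claim. In the oriented case we exchange $\cC$ and $\cC^*$.

If a unit had stubs of two sectors, the claim would put both stubs in one class, which is impossible. Finally, suppose that peripheral edges of types $c_1,\dots,c_k$ lead from a unit of $\cS$ to a unit of $\cS'$, where $\cS'=\cS$ is allowed. The claim gives $\cS\leadsto c_1\leadsto c_k\leadsto\cS'$, and the reversed path gives $\cS'\leadsto\cS$. Then $c_1$ is a core type, a contradiction. $\square$

Deleting the stubs of the other sectors does not alter the components of a given sector. I therefore assume that there is a single sector. With several, the limits below hold for each and are independent, because the core matchings are independent. Let $\Omega$ be the total size of the components that contain core units. I assume that $\Omega$ is of order $n$, so that the weights do not ignore the sector.

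\section{Finite size scaling}
\label{sec_scaling}

\subsection{Branching sectors}

Let $r\ge0$ solve $Mr=\rho r$, with any normalization. Give each stub $h$ the value $r_h$ of its type, and each unit the value $x_v=\sum_ad_{va}r_a$. Define
\begin{align}
\Sigma_1&=\sum_vw_vx_v,\qquad
\Sigma_2=\sum_v\sum_{h,h'\in v}r_hr_{h'},\nonumber\\
\Sigma_3&=\sum_v\sum_{h,h',h''\in v}r_hr_{h'}r_{h''},
\label{Sigma}
\end{align}
where the inner sums run over ordered tuples of distinct stubs. The scaling variable is
\begin{equation}
\lambda_n=\Lambda\,\Sigma_2\,\Sigma_3^{-2/3}.
\label{lambda}
\end{equation}
Label the units so that $x_1\ge x_2\ge\cdots$, and suppose that $x_i\Sigma_3^{-1/3}\to c_i$ for each $i$. This always holds along a subsequence. Put $\sigma^2=1-\sum_ic_i^3\ge0$ and
\begin{equation}
W(u)=\sigma B(u)+\lambda u-\frac{\sigma^2u^2}2+\sum_ic_i\left(1_{\xi_i\le u}-c_iu\right).
\label{W}
\end{equation}
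Here $B$ is a standard Brownian motion and the $\xi_i$ are independent exponential times of rates $c_i$. Let $\zeta_1\ge\zeta_2\ge\cdots$ be the lengths of the excursions of $W$ above its running minimum \cite{aldous98}.

\begin{theorem}
\label{th_branching}
Consider a branching sector.

(a) If $\lambda_n\to\lambda\in\mathbb R$, and either $\sigma>0$ or $\sum_ic_i^2=\infty$, then
\begin{equation}
\frac{\Sigma_3^{1/3}}{\Sigma_1}\,(S_1,S_2,\dots)\to(\zeta_1,\zeta_2,\dots)
\label{main}
\end{equation}
in distribution in $\ell^2$.

(b) If $\lambda_n\to-\infty$, the left side of Eq.~(\ref{main}) tends to zero in probability.

(c) If $\lambda_n\to+\infty$ and the third moments of the degrees converge to those of the limit distribution, assumed finite, then
\begin{equation}
S_1=[2+o_P(1)]\,\Lambda\,\frac{\Sigma_1\Sigma_2}{\Sigma_3},\qquad S_2=o_P(S_1).
\label{super}
\end{equation}
\end{theorem}

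Under the third moment condition all $c_i$ vanish, and the $\zeta_j$ are those of the Erd\H os--R\'enyi graph \cite{aldous97}. The whole layer structure then enters through two numbers, the unit of size $\Sigma_1\Sigma_3^{-1/3}$ and the window width $\Sigma_3^{2/3}/\Sigma_2$. Part (c) proves the linear law of Ref.~\cite{vazquez26} for finite systems, all the way down to the window.

With heavy tails, a hub matters only through the projection $x_v$ of its degree vector. If $x_v$ is proportional to $(n/v)^{1/(\gamma-1)}$, up to rounding, with $3<\gamma<4$, then $\sigma=0$ and $c_i\propto i^{-1/(\gamma-1)}$. This gives the second row of Table~\ref{tab}. For $\gamma=4$ we have $\Sigma_3\asymp n\ln n$. The limit is then Brownian, with sizes of order $n^{2/3}(\ln n)^{-1/3}$ in a window of width $n^{-1/3}(\ln n)^{2/3}$.

\subsection{Hierarchical sectors}

In the other sectors $\Lambda\le0$ and no unit has three stubs that count toward branching in both directions. The components can nevertheless be macroscopic. Recall that PD($\vartheta$) is the law of the ranked values of
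\begin{equation}
V_j\prod_{i<j}(1-V_i),\qquad j=1,2,\dots,
\label{stick}
\end{equation}
for independent $V_j$ with distribution Beta$(1,\vartheta)$ \cite{pitman06}.

In a hierarchical sector let $\pi$ be the left Perron vector of $M_{\cC\cC}$, with $\sum_a\pi_a=1$, and set
\begin{equation}
\eta=\sum_{a,b\in\cC}\frac{\pi_aM_{ab^*}\pi_b}{N_b}.
\label{eta}
\end{equation}
This number is of order $1/n$.

\begin{theorem}
\label{th_hier}
In a hierarchical sector, if $-\Lambda/\sqrt\eta\to\lambda\in[0,\infty)$, then the fractions $S_j/\Omega$ converge jointly in distribution to a random sequence with sum one. Its law is determined as follows. Sample $k$ times from the sequence. A given partition of the samples into blocks of sizes $k_1,\dots,k_m$ has probability
\begin{equation}
\int_{\mathbb R_+^m}\! dz\;e^{-\lambda s-s^2/2}\prod_{j=1}^m\left[\frac{\lambda z_j^{2k_j-2}}{(2k_j-2)!!}+\frac{z_j^{2k_j-1}}{(2k_j-1)!!}\right],
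\label{eppf}
\end{equation}
where $s=\sum_jz_j$. For $\lambda=0$ the law is PD(1/2).
\end{theorem}

The law PD(1/2) is classical for uniform random mappings \cite{aldous85} and is known for bipartite ones \cite{hansen00}. The theorem allows any number of types and prescribed degrees, and it covers the window.

\subsection{Cyclic sectors}

The core of a cyclic sector consists of paths and cycles. The number $m$ of paths is half the number of units with exactly one core stub. Set $\vartheta=1$ in the oriented case and $\vartheta=1/2$ in the unoriented case.

\begin{theorem}
\label{th_cyclic}
In a cyclic sector with $n_c$ core units and $m$ fixed, $-n_c\Lambda\to m$. The fractions $S_j/\Omega$ converge jointly in distribution to the ranked values of Eq.~(\ref{stick}), where the $V_j$ are independent with distributions ${\rm Beta}(1,\vartheta+\max(m-j,0))$. At $\Lambda=0$ the law is PD($\vartheta$).
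\end{theorem}

For one type this is the setting of random permutations \cite{pitman06} and of 2-regular and almost 2-regular graphs \cite{federico20}.

\subsection{Random damage}

The theorems hold conditionally on the units, so they cover random damage. If each complex is removed independently with a fixed positive probability, a positive fraction of the stubs of every type are dead ends. Then $M^\infty_{\cC\cC}$ cannot be stochastic in the sense of Theorem~\ref{th_class}, and every sector is branching. The other two kinds occur only in the limit of no damage.

With convergent third moments we may also average over damage that acts independently on each complex. A complex with $d$ stubs contributes at most $d^2$ to the sums in Eq.~(\ref{M}). Their variance is thus $O(\sum d^4)=o(n^{4/3})$, and $\Lambda$ differs from its value for the averaged matrix by $o_P(n^{-1/3})$. This is negligible in Eq.~(\ref{lambda}).

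In the branching examples below I assume that the third moments converge and that the lower moments match those of the stated distributions to $o(n^{-1/3})$. The $\Sigma_j$ are needed only to leading order, so they are evaluated at the threshold.

\section{Graphs and hypergraphs}
\label{sec_graphs}

Consider a hypergraph with $\cN$ nodes, degrees $k$ and cardinalities $c$. Nodes are kept with probability $p$ and hyperedges with probability $q$, and we count the surviving nodes. There are two types, with $M_{\uparrow\downarrow}=q\av{\bar c}$ and $M_{\downarrow\uparrow}=p\av{\bar k}$, where a bar denotes the excess average. At the threshold $r=(1,p\av{\bar k})$. Writing $k_3=\av{k(k-1)(k-2)}/\av k$, and likewise $c_3$,
\begin{align}
\Sigma_1&=\cN p\av k,\qquad\Sigma_2=2\cN p\av k\av{\bar k},\nonumber\\
\Sigma_3&=\cN p\av k\left[k_3+qp^2\av{\bar k}^3c_3\right].
\end{align}
Here $\Lambda\simeq\theta/2$, with $\theta=pq\av{\bar k}\av{\bar c}-1$ \cite{source}. Graphs correspond to $c=2$.

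This two-layer case is the one treated by Clancy \cite{clancy24}, and it provides checks. For Poisson degrees, fixed $c$ and $p=q=1$, the unit of size is $\cN^{2/3}(c-1)^{-1/3}$ and $\lambda_n\simeq\theta\cN^{1/3}(c-1)^{-2/3}$, as found by Bollob\'as and Riordan \cite{bollobas12}. In general Eq.~(\ref{super}) reproduces the hypergraph amplitude of Ref.~\cite{vazquez26}.

\section{Multiplex}
\label{sec_multiplex}

Now let each node belong to $k_l$ complexes of layer $l$, independently for the different layers. Entering a complex of layer $l$ through one member, we reach on average $\bar s_l>0$ other members and $\bar s^{(2)}_l$ ordered pairs of them. For hyperedges $\bar s_l=q_l\av{\bar c}_l$ and $\bar s_l^{(2)}=q_lc_{3,l}$.

Let $y_l$ and $z_l$ be the entries of $r$ for the upward and downward stubs of layer $l$, normalized by $\sum_l\av k_ly_l=1$. At the threshold the eigenvector equations are $y_l=\bar s_lz_l$ and $z_l=p[1+(\av{\bar k}_l-\av k_l)y_l]$. Hence, for any number of layers, the threshold is
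\begin{equation}
\sum_l\av k_ly_l=1,\qquad
y_l=\frac{p\bar s_l}{1-p\bar s_l(\av{\bar k}_l-\av k_l)}>0.
\label{threshold}
\end{equation}
Let $K_{2l}$ and $K_{3l}$ be the second and third factorial cumulants of $k_l$. The node term of $\Sigma_3$ is the third derivative of $\prod_l\av{(1+ty_l)^{k_l}}$ at $t=0$, and we obtain
\begin{align}
\Sigma_1&=\cN p,\qquad\Sigma_2=2\cN\sum_l\av k_ly_lz_l,\nonumber\\
\Sigma_3&=\cN p\Big[1+\sum_l\big(3K_{2l}y_l^2+K_{3l}y_l^3\big)\Big]\nonumber\\
&\quad+\cN\sum_l\av k_l\bar s_l^{(2)}z_l^3.
\label{multiplex}
\end{align}

\subsection{Poisson multiplex}

For Poisson degrees $K_{2l}=K_{3l}=0$ and $z_l=p$. Put $\theta=p\sum_l\av k_l\bar s_l-1$ and $\Gamma=1+p^2\sum_l\av k_l\bar s_l^{(2)}$. Theorem~\ref{th_branching} becomes
\begin{equation}
\frac{\Gamma^{1/3}S_j}{(p\cN)^{2/3}}\to\zeta_j,\qquad
\lambda=\lim\frac{\theta\,(p\cN)^{1/3}}{\Gamma^{2/3}}.
\label{poisson}
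\end{equation}

\subsection{Network motifs}

For bond percolation on a network of links and triangles, $\bar s_|=q$ and $\bar s_\triangle=2q(1+q-q^2)$. With $p=1$, clearing the denominators in Eq.~(\ref{threshold}) gives the threshold polynomial of Ref.~\cite{source}. Moreover $\bar s^{(2)}_|=0$ and $\bar s^{(2)}_\triangle=2q^2(3-2q)$, so for Poisson degrees
\begin{equation}
\Gamma=1+2q^2(3-2q)\av k_\triangle.
\end{equation}
Compared with a Poisson network without triangles, the critical components shrink by the factor $\Gamma^{1/3}$ and the window in $\theta$ widens by $\Gamma^{2/3}$.

\section{Interacting graphs and hypergraphs}
\label{sec_interacting}

Take any connected arrangement of layers, with $n_l$ complexes in layer $l$ and independent Poisson chy-degrees and cardinalities of means $\av\kappa_{lk}$ and $\av s_{lk}$. Let $y$ be the Perron vector of the $L\times L$ matrix $\av\kappa+\av s$. A stub pointing to layer $l$ has $r=y_l$. Counting all complexes,
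\begin{equation}
\Sigma_j=\sum_ln_ly_l^j,\qquad j=1,2,3.
\end{equation}

Interacting hypergraphs can also leave this universality class. Take two node layers $X,Y$ and two layers $E,F$ of interacting hyperedges. Each $X$-node is in exactly one $E$-hyperedge, and each $E$-hyperedge has exactly one $Y$-node. Each $Y$-node is in exactly one $F$-hyperedge, and each $F$-hyperedge has exactly one $X$-node. The other four multiplicities are arbitrary, subject to (H1) and (H2), and exceed one on a positive fraction of the complexes.

The steps $X\to E\to Y\to F\to X$ form a hierarchical class, and $\Lambda=0$ whatever those multiplicities are. By Theorem~\ref{th_hier} the component fractions follow PD(1/2). In particular, two nodes taken at random are connected with limiting probability $2/3$. In a branching sector at the same value of $\Lambda$ that probability tends to zero.

\section{Conclusions}
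\label{sec_conclusions}

The eigenvalue $\Lambda$ locates the transition of a chygraph, but it does not determine what happens there. That is decided by the kind of sector, which can be read from the types that share a unit. In a branching sector the eigenvector of $\Lambda$ supplies the three sums that fix the finite size scaling. In the other sectors the critical state has macroscopic components that are not self-averaging, a feature that a fixed point equation for the giant component cannot describe.

Three cases remain outside these results: degrees of infinite variance, the hub sequences with $\sigma=0$ and $\sum_ic_i^2<\infty$, and crossovers in which (H2) fails because a vanishing fraction of the units couples two sectors or makes a sector branch.

\appendix

\section{Preliminaries}

The letter $K$ denotes constants that may change from line to line. By (H1), $d_v^2+w_v^2$ is uniformly integrable and $\max_vd_v=o(\sqrt n)$. The first lemma adapts the path counting of Ref.~\cite{janson10}.

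\begin{lemma}
\label{lem_paths}
Suppose that there are at most $n$ units, $N_a\ge n/K$ and $\sum_v(d_v^2+w_v^2)\le Kn$. Suppose that $Mh\le(1-\epsilon)h$, where $1/K\le h_a\le K$ and $\epsilon\ge n^{-2/5}$. Then $\E\sum_jS_j^2=O(n/\epsilon)$, with a constant depending only on $K$ and the number of types.
\end{lemma}

{\em Proof.} Let $\delta$ be a small constant. For $k\le\delta n$, a specified self-avoiding path with edge types $a_1,\dots,a_k$ is present with probability at most $e^{Kk^2/n}\prod_iN_{a_i}^{-1}$. Weight each path by the product of the weights of its ends. Summing over the interior units produces the factors $M_{a_ia_{i+1}}$, so the expected total is at most
\begin{equation}
Kn\,e^{Kk^2/n}(1-\epsilon)^{k-1}\le Kne^{-\epsilon k/2}
\label{paths}
\end{equation}
for $k\le\delta\epsilon n$. These terms add up to $O(n/\epsilon)$, and $k=0$ contributes $\sum_vw_v^2$. The same bound with unit weights shows that a longer path exists with probability at most $Kne^{-\delta\epsilon^2n/3}$. That event is negligible because $\sum_jS_j^2\le Kn^2$. $\square$

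{\em Removing the periphery.} Reveal the peripheral edges first. By Theorem~\ref{th_class}, each resulting piece has at most one core unit $u$. Give $u$ the weight $\tilde w_u$ of its piece. Lemma~\ref{lem_paths} applies to the periphery with $h=(I-M^\infty_{\cP\cP})^{-1}{\bf 1}$ and constant $\epsilon$. Thus the squared weights of all pieces sum to $O_P(n)$, and the pieces without a core unit are negligible on the scales of our theorems.

In a branching sector $r_a>0$ exactly when $a\leadsto\cC$. If stubs $b,b'$ of one unit both have this property, then $\cC\leadsto b'^*\to b\leadsto\cC$, so both are in $\cC$. Therefore $\Sigma_2$, $\Sigma_3$ and the values $x_u$ of the core units involve only core stubs, and $r_\cC$ is the Perron vector of $M_{\cC\cC}$. Furthermore,
\begin{equation}
\sum_{u\ \rm core}\tilde w_ux_u=\Sigma_1+o_P(n).
\label{periphery}
\end{equation}
To see this, count the peripheral paths of length $k\ge1$ from a unit $v$ to a core unit $u$, with weight $w_vx_u$. For fixed $k$ their mean is
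\[
\sum_vw_v\sum_{c\in\cP}d_{vc}\,(M_{\cP\cP}^{k-1}M_{\cP\cC}\,r_\cC)_c+o(n).
\]
If the degrees and weights along the path are truncated, exchanging the ends of two edges changes the count by $O(1)$, so it is concentrated by Azuma's inequality. Short cycles among the truncated units cause only $O_P(1)$ double counts. The truncation error is small in mean by (H1), and so is the contribution of large $k$ by Eq.~(\ref{paths}). Summing over $k$ and using $r_\cP=(\rho I-M_{\cP\cP})^{-1}M_{\cP\cC}r_\cC$ with $\rho\to1$ proves Eq.~(\ref{periphery}). The term $k=0$ supplies the core units.

From now on I condition on the periphery, keep only the core stubs and units, and write $w$ for $\tilde w$. Besides Eq.~(\ref{periphery}), all that is used about these weights is $\sum_vw_v^2=O(n)$ and $\sum_vw_v=\Omega$.

{\em Explorations.} An unmatched stub on a discovered unit is {\em active}. At step $s$ we select an active stub, of type $a_s$, using only the past. We match it to a uniformly chosen unmatched stub of type $a_s^*$, whose unit becomes discovered. Before a step we may also declare a new unit discovered and call it a root.

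After $t$ steps, let $R(t)$ be the set of roots and $D(t)$ the set of the other discovered units. Let $T_a(t)$ be the number of steps of type $a$. There are $N_a(t)=N_a-T_a(t)-T_{a^*}(t)$ unmatched stubs of type $a$.

\begin{lemma}
\label{lem_sampling}
Let $\epsilon\to0$ and $f_v\ge0$. Then ${\rm Prob}[v\in D(\epsilon n)]\le K\epsilon d_v$, and for $t\le\epsilon n$
\begin{equation}
\sum_{v\in D(t)}f_v=\sum_a\frac{T_a(t)}{N_a}\sum_vd_{va^*}f_v+\mathcal E(t),
\end{equation}
where $\E\max_t|\mathcal E(t)|$ is at most $K$ times
\begin{equation}
\Big(\epsilon\sum_vd_vf_v^2\Big)^{1/2}+\epsilon^2\sum_vd_v^2f_v+\epsilon\,\E\!\!\sum_{v\in R(\epsilon n)}\!\!d_vf_v.
\label{error}
\end{equation}
\end{lemma}

{\em Proof.} A step of type $a$ finds an undiscovered $v$ with probability $d_{va^*}/N_a(t)\le Kd_v/n$. This gives the first claim. With Doob's inequality, it also bounds the martingale part of the sum by the first term of Eq.~(\ref{error}). In the compensator, replacing $N_a(t)$ by $N_a$ costs $K\epsilon^2\sum_vd_vf_v$. Including the discovered units costs $K\epsilon\sum_{v\in D\cup R}d_vf_v$, whose mean is bounded by the last two terms. $\square$

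\section{Proof of Theorem~\ref{th_branching}}

The walk and excursion method is that of Refs.~\cite{aldous97,aldous98,dhara17,dhara20}, and weighting stubs by a Perron vector appears in Ref.~\cite{gamarnik15}. The additional points are that the walk itself forces the frequencies of the types (Step 2), and that its drift controls the spectral radius of the unexplored part (Step 5).

Normalize $r$ so that $\pi_a=N_ar_{a^*}/n$ sums to one, and put $g_a=r_a+r_{a^*}$. By Eq.~(\ref{reversal}), $\pi$ is the left Perron vector. Both $r$ and $\pi$ converge to positive vectors, so $x_v\asymp d_v$. The definitions give
\begin{equation}
\sum_vd_{va^*}x_v=N_a(g_a+\Lambda r_a),\quad
\sum_a\frac{\pi_ad_{va^*}}{N_a}=\frac{x_v}n.
\label{identities}
\end{equation}
Expanding the sums over distinct stubs in Eq.~(\ref{Sigma}) and using the first identity,
\begin{align}
\Sigma_2&=\rho\,n\,\pi\cdot r,\nonumber\\
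\Sigma_3&=\sum_vx_v^3-n\sum_a\pi_ag_a^2+O(n\Lambda).
\label{S23}
\end{align}
Set $\alpha=\Sigma_3^{1/3}$ and $t_n=n/\alpha$. By (H2), (H1) and Eq.~(\ref{S23}),
\begin{equation}
n=O(\alpha^3),\qquad\sum_vd_v^3=O(\alpha^3),\qquad\alpha=o(\sqrt n).
\end{equation}
Part (b) follows at once from Lemma~\ref{lem_paths} with $h=r$, since $n/|\Lambda|=o(t_n^2)$.

For part (a), $\Lambda=O(\alpha^2/n)$. Choose $k_n\to\infty$ so slowly that $k_n\alpha^2=o(n)$ and $\sum_{i\le k_n}|x_i^3/\alpha^3-c_i^3|\to0$. Call the units $v>k_n$ {\em light}. They satisfy $\max x_v=o(\alpha)$.

Explore the components one at a time. When no stub is active, take as root a light unit with $d_v,w_v\le K$. A positive fraction of the units qualify. All estimates below are uniform in $t\le\tau t_n$ for each fixed $\tau$, so Lemma~\ref{lem_sampling} is used with $\epsilon=\tau/\alpha$.

{\em Step 1: few stubs are active.} Define
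\begin{equation}
Y(t)=\sum_{v\in D(t)}x_v-\sum_ag_aT_a(t),\quad I(t)=\sum_{v\in R(t)}x_v.
\end{equation}
The total $r$-value of the active stubs is $Y+I\ge0$, and it vanishes exactly when a component is finished. Since roots are added only then,
\begin{equation}
0\le I(t)+\min_{s\le t}Y(s)\le K.
\label{reflect}
\end{equation}
By Eq.~(\ref{identities}), a step of type $a$ changes $Y$ on average by
\begin{equation}
m_a=\frac{N_a\Lambda r_a+g_a(T_a+T_{a^*})-\sum_{v\in D\cup R}d_{va^*}x_v}{N_a(t)}.
\label{drift}
\end{equation}
The first claim of Lemma~\ref{lem_sampling} gives $\sum_{v\in D\cup R}d_v^2=O_P(\alpha^2)$, so $m_a=O_P(\alpha^2/n)$. The variance of a step is $O(\alpha^3/n)$. Over $\tau t_n$ steps, both the drift and the martingale part of $Y$ are $O_P(\alpha)$. By Eq.~(\ref{reflect}), the numbers of roots and of active stubs are $O_P(\alpha)=o_P(t_n)$.

{\em Step 2: frequencies of the types.} The number of active stubs of type $b$ is $\sum_{v\in D\cup R}d_{vb}-T_b-T_{b^*}$. By Lemma~\ref{lem_sampling} with $f_v=d_{vb}$, it equals $\sum_aT_aM_{ab}-T_b+O_P(\alpha)$. Step 1 then gives $T(M^\infty-I)=o_P(t_n)$, where $I$ is here the identity matrix. The eigenvalue one is simple and $\sum_aT_a=t$, so
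\begin{equation}
T_a(t)=\pi_at+o_P(t_n).
\label{freq}
\end{equation}
This holds for any rule of selecting active stubs, and also when $M$ is periodic.

Next take $f_v=w_v$. Since $\sum_vd_v^2w_v=O(\alpha^2\sqrt n)$ by the Cauchy--Schwarz inequality, Eq.~(\ref{error}) is $O(\sqrt n)=o(t_n)$. Therefore
\begin{equation}
\sum_{v\in D\cup R}w_v=\frac{t\,\Sigma_1}n+o_P(t_n).
\label{mass}
\end{equation}

{\em Step 3: the walk.} For $i\le k_n$ let $\Theta_i(t)=\sum_{s\le t}d_{ia_s^*}/N_{a_s}(s-1)$. Equations~(\ref{identities}) and (\ref{freq}) give $\Theta_i(ut_n)\to c_iu$ for fixed $i$. Define $Y_0$ by
\begin{equation}
Y=Y_0+\sum_{i\le k_n}x_i\left(1_{i\in D}-\Theta_i\right).
\label{split}
\end{equation}
The drift of $Y_0$ is Eq.~(\ref{drift}) with the last sum restricted to light units. Apply Lemma~\ref{lem_sampling} to $f_v=d_{va^*}x_v$ on the light units. Equation~(\ref{error}) is $o(\alpha^2)$, so that sum equals $(t/n)\sum_{v\ \rm light}d_{va^*}x_v^2+o_P(\alpha^2)$. A step of type $a$ of $Y_0$ thus has mean
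\begin{equation}
\Lambda r_a-\frac tnU_a+o_P(\alpha^2/n),
\label{drift0}
\end{equation}
where
\[
U_a=\frac1{N_a}\sum_{v\ \rm light}d_{va^*}x_v^2-g_a^2=O(\alpha^3/n).
\]

The random part of the step is $x_v$ if a new light unit $v$ is found, and zero otherwise. Its mean is $g_a+o_P(1)$, because $k_n\alpha^2=o(n)$. Also $\sum d_v^3=o_P(\alpha^3)$ over the discovered light units. Its variance is therefore $U_a+o_P(\alpha^3/n)$. By Eqs.~(\ref{identities}) and (\ref{S23}),
\begin{equation}
\sum_a\pi_aU_a=[\sigma^2+o(1)]\,\alpha^3/n.
\end{equation}
Summing by parts with Eq.~(\ref{freq}), the compensator of $Y_0(ut_n)/\alpha$ tends to $\lambda u-\sigma^2u^2/2$. Its martingale part has vanishing jumps and predictable variation tending to $\sigma^2u$.

Fix $k$. For $i\le k$, continue $1_{i\in D}$ after its jump by independent coin tosses with the same step probabilities. This gives counting processes with compensators $\Theta_i$. The expected number of simultaneous jumps is $O(t_n\alpha^2/n^2)\to0$. By the convergence theorem for semimartingales with deterministic limiting characteristics (Chap.~VIII of Ref.~\cite{jacod03}), these processes and the martingale converge jointly to independent Poisson processes of rates $c_i$ and $\sigma B$. The first jumps are the $\xi_i$.

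For the terms $k<i\le k_n$ of Eq.~(\ref{split}), put $\delta_k=\sum_{k<i\le k_n}x_i^3/\alpha^3$. Stopping each $\Theta_i$ when $i$ is found makes their sum a martingale of variance at most $K\delta_k\alpha^2$. The stopping changes the sum by at most $K\sum_{k<i\le k_n}x_i^21_{i\in D}/\alpha$, whose mean is at most $K\delta_k\alpha$. As $\delta_k\to\sum_{i>k}c_i^3$, letting $k\to\infty$ proves that $Y(ut_n)/\alpha\to W(u)$ in distribution, in the Skorokhod topology.

{\em Step 4: excursions.} When $\sigma>0$ or $\sum_ic_i^2=\infty$, Proposition 14 of Ref.~\cite{aldous98} states that $W(u)\to-\infty$ in probability, and that for each $u>0$ the process is almost surely above its running minimum at time $u$. The excursions thus have full Lebesgue measure. Each jump time has a bounded rate, so no jump starts from the running minimum. Hence $W$ is bounded away from that minimum on compact subsets of an excursion.

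Replace $1_{\xi_i\le u}$ by the full Poisson process and drop the parabola. The result is a L\'evy process of unbounded variation, without negative jumps, whose increments dominate those of $W$. Such a process goes immediately below its starting point (Chap.~VII of Ref.~\cite{bertoin96}). So the running minimum of $W$ decreases immediately after time zero and after the end of each excursion. It cannot be constant just before an excursion either, since an earlier excursion would then end in that interval.

Take a coupling in which the walk converges almost surely. By Eq.~(\ref{reflect}), no component ends in a compact subset of an excursion. Some component ends near each endpoint, because $I$ increases there. The durations of the components begun by time $\tau t_n$, divided by $t_n$, therefore converge to the lengths of the excursions begun by time $\tau$. The totals converge as well, so the convergence holds in $\ell^1$. Equation~(\ref{mass}) converts a duration $ut_n$ into a size $u\Sigma_1/\alpha$.

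{\em Step 5: later components.} Let $t^*$ be the end of the component in progress at time $\tau t_n$. By Step 4, $t^*/t_n$ is tight. Given the past, the undiscovered units form a random chygraph with a matrix $M'$, Perron root $\rho'$ and Perron vector $r'$. Step 1 gives $M'-M=O_P(\alpha^2/n)$. Hence $r'-r\to0$, with suitable normalization, and $\pi M'-\pi=O_P(\alpha^2/n)$.

No stub is active at $t^*$, so $(M'r-r)_a$ equals the drift $m_a$. It follows that
\begin{align}
(\rho'-1)\,\pi\cdot r'&=\sum_a\pi_am_a+o_P(\alpha^2/n)\nonumber\\
&=\frac{\alpha^2}n\Big[\lambda-\frac{\sigma^2t^*}{t_n}-\!\!\sum_{i\le k_n,\,i\in D}\!\frac{x_i^2}{\alpha^2}+o_P(1)\Big].
\label{rest}
\end{align}
For each $k$, the bracket is asymptotically at most $\lambda-\sigma^2\tau-\sum_{i\le k}c_i^21_{\xi_i\le\tau}$. This tends to $-\infty$ as $k,\tau\to\infty$.

Given any $J$, we can thus choose $\tau$ so that $\rho'\le1-J\alpha^2/n$ with probability as close to one as we wish. On that event, Lemma~\ref{lem_paths} with $h=r'$ bounds the expected sum of the remaining squared sizes by $Kt_n^2/J$, with $K$ independent of $\tau$. Together with Step 4 this proves part (a).

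{\em Part (c).} Now $\Sigma_3\asymp n$ and $n\Lambda^3\to\infty$. Treat all units as light and take $t_n=n\Lambda$. In Step 1 the drift is $O_P(\Lambda)$ and the martingale part is $O_P(\sqrt{t_n})=o_P(n\Lambda^2)$. The numbers of roots and of active stubs are $O_P(n\Lambda^2)=o_P(t_n)$.

For $f_v=d_{vb}$, $w_v$ and $d_{va^*}x_v$, the product $d_vf_v$ is uniformly integrable. After truncating $d_v$ and $f_v$, Eq.~(\ref{error}) is $o(t_n)$. The truncated part contributes an arbitrarily small multiple of $t_n$ by the first claim of Lemma~\ref{lem_sampling}. Hence Eqs.~(\ref{freq}) and (\ref{mass}) hold, and so does Eq.~(\ref{drift0}) with error $o_P(\Lambda)$. Summing,
\begin{equation}
\frac{Y(ut_n)}{n\Lambda^2}=\frac{\Sigma_2}n\,u-\frac{\Sigma_3}{2n}\,u^2+o_P(1).
\end{equation}
By Eq.~(\ref{reflect}), one component starts at $u=o_P(1)$ and ends at $u=2\Sigma_2/\Sigma_3+o_P(1)$. Equation~(\ref{mass}) gives its size. When it ends, the calculation in Eq.~(\ref{rest}) gives $\rho'=1-[1+o_P(1)]\Lambda$. By Lemma~\ref{lem_paths}, the remaining squared sizes sum to $O_P(n/\Lambda)=o_P(t_n^2)$. $\square$

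\section{Proof of Theorem~\ref{th_hier}}

Orient each edge away from its $\cC$-stub. Every unit has at most one outgoing edge, so two units are connected exactly when their forward paths meet. The argument follows the line-breaking construction of Aldous \cite{aldous91}.

Sample $k$ units independently, with probabilities $w_v/\Omega$, and use them in turn as roots. From each root follow the outgoing edges until reaching a discovered unit or a dead end, meaning a unit without a $\cC$-stub. Call this a segment. Set $t_n=\eta^{-1/2}\asymp\sqrt n$ and consider $t\le\tau t_n$. Since $\sum_vw_v^2=O(n)$, any $o(n)$ units have weight $o(n)$. With probability tending to one, each root is therefore new and is not a dead end.

Because $\sum_vd_v^3=o(n^{3/2})$, Lemma~\ref{lem_sampling} with $f_v=d_{vb}$ has error $o_P(t_n)$. Each discovered $\cC$-stub is used at the next step, so $T_b=\sum_{a\in\cC}T_aM_{ab}+o_P(t_n)$ for $b\in\cC$. As before, $T_a=\pi_at+o_P(t_n)$. The same lemma shows that, at any later time, the units discovered in the first $t'$ steps carry
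\begin{equation}
t'\sum_{a\in\cC}\pi_aM_{ab^*}+o_P(t_n)
\end{equation}
unmatched stubs of type $b^*$. Averaging over the type $b$ of the current step, the probability per step of landing on one of these units is $\eta t'+o_P(1/t_n)$.

A step of type $a$ finds a new dead end with probability $1-\sum_{b\in\cC}M_{ab}+o(1/t_n)$. The $\pi$-average of $1-\sum_{b\in\cC}M_{ab}$ is exactly $-\Lambda$.

Measure time in units of $t_n$, and mark each collision with the time $y$ at which the unit hit was discovered. The compensator of the segment ends has a deterministic limit. It has density $ds\,dy$ on $0<y<s$ for collisions, and $\lambda\,ds$ for dead ends. The first $k$ ends therefore converge to those of the corresponding Poisson process \cite{jacod03}.

A segment starts a new component if it stops at a dead end or on itself. Otherwise it joins the component that it hits. Fix a partition of the samples, and let $u_1<\dots<u_{k_j}=z_j$ be the cumulative lengths of the segments in block $j$. The limit density of these lengths, jointly with the partition, is $e^{-\lambda s-s^2/2}$ times a factor
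\begin{equation}
(\lambda+u_1)\,u_1u_2\cdots u_{k_j-1}
\end{equation}
for each block. Integrating over $u_1,\dots,u_{k_j-1}$ gives Eq.~(\ref{eppf}).

Convergence of these probabilities for all $k$ implies convergence of the ranked fractions, by Kingman's continuity theorem \cite{pitman06}. In the limit, given the end times $s_j$, segment $j$ hits the first segment with probability $s_1/(\lambda+s_j)$. Since $s_j\sim\sqrt{2j}$, these probabilities have a divergent sum. There are thus no singletons, and the limit fractions sum to one.

For $\lambda=0$, the Dirichlet integral reduces Eq.~(\ref{eppf}) to $2^{k-m}\prod_j(k_j-1)!/(2k-1)!!$. This is the Ewens formula with parameter $1/2$, which characterizes PD(1/2). $\square$

\section{Proof of Theorem~\ref{th_cyclic}}

All but $O(1)$ of the $\cC$-stubs share their unit with one $\cC^*$-stub. The left Perron vector of $M^\infty_{\cC\cC}$ is therefore proportional to $\lim N_a/n$. The numbers $N_a(1-\sum_{b\in\cC}M_{ab})$ count path ends, and their sum over $a\in\cC$ is $m/\vartheta$. Also $\sum_{a\in\cC}N_a\sim n_c/\vartheta$. Averaging the row deficits with the left Perron vector gives $-n_c\Lambda\to m$.

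Explore the $m$ paths first, each from an end with a $\cC$-stub. Then explore the cycles, each from an arbitrary root along a $\cC$-stub. All steps have types in $\cC$. Define the clocks
\begin{equation}
H_a(t)=\sum_{s\le t,\ a_s=a}\frac1{N_a(s-1)},
\end{equation}
which vanish for $a\notin\cC$. Stop after $k$ components, or when a clock exceeds a constant $J$. Until then $N_b(t)=N_be^{-H_b-H_{b^*}}+O(1)$.

Consider the units whose two stubs have types $a^*$ and $b$, with $a,b\in\cC$. Let $f_v=1$ or $f_v=w_v$, and sum $f_v$ over the undiscovered ones. At each step all of them have the same probability of being found. Dividing the sum by the running product of the complementary probabilities gives a martingale of variance $O(n)$, apart from at most $k$ roots of weight $o(n)$. The sum is thus its initial value times $e^{-H_a-H_{b^*}}$, up to $o_P(n)$.

At most two stubs are active. Counting the unmatched stubs of type $b$ in two ways,
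\begin{equation}
N_be^{-H_b-H_{b^*}}=\sum_{a\in\cC}N_aM_{ab}\,e^{-H_a-H_{b^*}}+o_P(n).
\end{equation}
So $N_ae^{-H_a}/n$ is an approximate left eigenvector for the simple eigenvalue one, as is $N_a/n$. Consequently all clocks of $\cC$ equal a common value $H$, up to $o_P(1)$. The undiscovered weight is $\Omega e^{-H/\vartheta}+o_P(n)$.

Component $j$ ends when one of $e_j$ particular stubs is hit. These are the available path ends, or the free stub of the root of a cycle, and $e_j=1+\max(m-j,0)/\vartheta$. Each of them has cumulative hazard $H+o_P(1)$. Letting $J\to\infty$, the increments of $H$ over the first $k$ components converge to independent exponential variables of rates $e_j$.

The fraction $V_j$ of the remaining weight taken by component $j$ therefore has the limit law Beta$(1,\vartheta e_j)$, independently for different $j$. The weight left after $k$ components vanishes as $k\to\infty$, so the ranked fractions converge. $\square$

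\end{document}
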